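\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\w}{\mathsf w}
\newcommand{\vv}{\mathsf v}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Half-factorial sets and torsion class groups]{Half-factorial sets and \\ torsion class groups of Krull monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13A05, 13C20, 13F05, 20K10, 20M13}
\keywords{Krull monoids, Dedekind domains, class groups, half-factorial sets, zero-sum sequences, Ulm factors}

\begin{abstract}
A Krull monoid is half-factorial if any two factorizations of an element into atoms have the same length. A classical problem asks which abelian groups are class groups of half-factorial Krull monoids or, equivalently, of half-factorial Dedekind domains. All Warfield groups occur, and recently the first groups that do not occur were found.

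We solve the problem for torsion groups. A torsion abelian group $G$ is the class group of a half-factorial Dedekind domain if and only if $G/G^1$ is a direct sum of cyclic groups, where $G^1=\bigcap_{n\in\N}nG$. No condition is imposed on the structure or on the size of $G^1$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{s1}

Let $H$ be a Krull monoid with class group $G$, for instance the monoid of nonzero elements of a Dedekind domain. Every non-unit of $H$ is a product of atoms, and $H$ is called half-factorial if the number of atoms in such a product depends only on the element. By a theorem of Carlitz \cite{Ca}, the ring of integers of a number field is half-factorial precisely when $|G|\le2$. In a general Dedekind domain many classes may be free of prime ideals, and half-factoriality is then compatible with large class groups. Its study goes back to Skula, \'Sliwa, and Zaks \cite{Sk,Sl,Za}.

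Claborn \cite{Cl} proved that every abelian group is the class group of a Dedekind domain. We call a group \emph{realizable} if it is the class group of a half-factorial Dedekind domain. The question of which groups are realizable was investigated in \cite{MS,GaGe,GeGo}, and whether all groups are realizable is Problem 15 in \cite{GKL}. The best positive result is due to Geroldinger and G\"obel \cite[Theorems 5.1 and 5.3]{GeGo}, and the first negative result is due to Kim \cite{Ki}.

\medskip\noindent
{\bf Theorem A.} {\it
\begin{enumerate}
\item Every Warfield group is realizable. In particular, every simply presented $p$-group is realizable.
\item If $G$ is a realizable $p$-group without nonzero elements of infinite height, then $|G|\le\max\{\aleph_0,|G/pG|\}$. In particular, the torsion subgroup of $\prod_{j\in\N}C_{p^j}$ is not realizable.
\end{enumerate}}
\medskip

These two statements are far apart. The second one says nothing about groups having elements of infinite height, nor about groups with $|G|=|G/pG|$. We close the gap for all torsion groups. Let $G^1=\bigcap_{n\in\N}nG$ denote the first Ulm subgroup of $G$.

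\begin{theorem}\label{main}
For a torsion abelian group $G$ the following statements are equivalent{\rm\,:}
\begin{enumerate}
\item[(a)] $G$ is the class group of a half-factorial Dedekind domain.
\item[(b)] $G$ is the class group of a half-factorial Krull monoid.
\item[(c)] $G$ is generated by a half-factorial subset.
\item[(d)] $G/G^1$ is a direct sum of cyclic groups.
\end{enumerate}
\end{theorem}

The equivalence of (a), (b), and (c) is classical. The implication (c) $\Rightarrow$ (d) strengthens Theorem A.2, and (d) $\Rightarrow$ (c) extends the torsion case of Theorem A.1. Groups with elements of infinite order are not treated here. The theorem holds even if $G^1$ has larger cardinality than $G/G^1$, and this has a rather unexpected consequence.

\begin{corollary}\label{cor}~
\begin{enumerate}
\item A torsion group $G$ with $G^1=0$ is realizable if and only if it is a direct sum of cyclic groups.
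\item Direct summands of realizable torsion groups are realizable.
\item Every $p$-group $A$ is the first Ulm subgroup of a realizable $p$-group $G$ with $|G/A|\le\max\{\aleph_0,|A/pA|\}$. In particular, there is a reduced realizable $p$-group $G$ such that $G/G^1$ is countable and $G^1$ is not realizable. This group is not simply presented.
\end{enumerate}
\end{corollary}

Section \ref{s2} fixes the notation and lists the results that we use. In Section \ref{s3} we show that the elements of bounded order in a half-factorial set form a scattered set in the $p$-adic topology, and we deduce (d). In Section \ref{s4} we develop a method for enlarging half-factorial sets. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{s5}.

\section{Background on half-factorial sets and abelian groups}\label{s2}

All groups are abelian. Our references are \cite{GHK} for Krull monoids and \cite{Fu} for abelian groups. Throughout, $p$ is a prime, and $1$ counts as a power of $p$.

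\medskip\noindent
{\bf Sequences.} An \emph{alphabet} over a torsion group $G$ is a set $X$ of \emph{letters} together with a map $\sigma\colon X\to G$. Inside sums we write $x$ for $\sigma(x)$, and $\la X\ra$ is the subgroup generated by $\sigma(X)$. A \emph{sequence} over $X$ is an element $W$ of the free abelian monoid with basis $X$. We denote its sum by $\sigma(W)$ and the multiplicity of $x$ in $W$ by $\vv_x(W)$. Since $G$ is torsion, each element of $\la X\ra$ is the sum of a sequence. An \emph{atom} is a minimal nonempty zero-sum sequence. A subset of $G$ is \emph{half-factorial} if the monoid of zero-sum sequences over it is half-factorial.

An alphabet is \emph{weighted} if it comes with a map $\w\colon X\to\Q_{>0}$, which we extend additively to sequences. A sequence $W$ \emph{refines} a sequence $s_1\cdot\ldots\cdot s_l$, possibly over another alphabet, if $W=W_1\cdot\ldots\cdot W_l$ with $\sigma(W_i)=\sigma(s_i)$ for all $i$. If weights are given, we also require $\w(W_i)=\w(s_i)$. We say that $W$ \emph{covers} $W'$ if a subsequence of $W$ refines $W'$, weights being ignored. Both relations are transitive.

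\begin{lemma}\label{classical}
Let $G$ be a torsion group.
\begin{enumerate}
\item Statements {\rm (a), (b)}, and {\rm (c)} of Theorem \ref{main} are equivalent.
\item A subset of $G$ is half-factorial if and only if all atoms have weight $1$ for $\w(g)=1/\ord(g)$.
\item Direct sums of realizable groups are realizable.
\end{enumerate}
\end{lemma}

\begin{proof}
See \cite[page 598 and Lemma 3.2]{GaGe} and \cite[page 842 and Lemma 3.5]{GeGo}.
\end{proof}

Conversely, if all atoms over an alphabet $X$ have weight $1$ for some weight function, then $\sigma(X)$ is half-factorial, because the length of a factorization equals its weight.

\medskip\noindent
{\bf Abelian groups.} For a torsion group $G$ we set $p^\omega G=\bigcap_kp^kG$. This subgroup contains all primary components except the $p$-component, and $G/G^1\cong\bigoplus_pG/p^\omega G$. We abbreviate ``direct sum of cyclic groups'' to \emph{$\Sigma$-cyclic}.

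\begin{proposition}\label{groups}
Let $G$ and $G'$ be $p$-groups.
\begin{enumerate}
\item If $G$ is countable and $p^\omega G=0$, then $G$ is $\Sigma$-cyclic. A pure subgroup with $\Sigma$-cyclic quotient is a direct summand.
\item Divisible $p$-groups and direct sums of countable $p$-groups are simply presented. A reduced $G$ is simply presented if $p^\omega G$ and $G/p^\omega G$ are.
\item $G=G_1\oplus G_2$, where $G_1$ is bounded and all the groups $p^kG_2$ have the same rank.
\item If $G$ and $G'$ are reduced, $p^\omega G\cong p^\omega G'$, and $G/p^\omega G\cong G'/p^\omega G'$ is $\Sigma$-cyclic, then $G\cong G'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Statements 1--3 are standard \cite{Fu}. The first consists of theorems of Pr\"ufer and Kulikov, and the last part of the second is due to Nunke. Statement 4 is due to Crawley \cite{Cr} and to Hill and Megibben \cite{HM}.
\end{proof}

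\section{Half-factorial sets and the first Ulm factor}\label{s3}

\centerline{\it Throughout this section, $G$ is a torsion group and $\overline G=G/p^\omega G$.}
\medskip

Bars denote images in $\overline G$, which carries the $p$-adic topology. We need a hypothesis that passes to quotients. A weighted alphabet over $G$ is \emph{admissible} if it generates $G$ and the weight of every atom is the reciprocal of a positive integer. Half-factorial generating sets are admissible by Lemma \ref{classical}.2. Duplicating letters preserves admissibility.

The first lemma controls multiplicities by passing to a minimal generating set of a primary component. This device is used in \cite[Section 3]{Zh}, and a related selection for $p$-groups occurs in \cite[Section 3]{Ki}.

\begin{lemma}\label{frame}
Let $X$ generate $G$ and let $E\subset p^kG$ be a finite $p$-subgroup. There is a finite set $Z\subset X$ with $E\subset\la Z\ra$ and with the following property. If $e\le k$ and the $p$-component of $\sum_{z\in Z}c_zz$ is annihilated by $p^e$, then $p^{k-e}$ divides all $c_z$.
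\end{lemma}

\begin{proof}
Choose a finite $Z$ which is minimal with $E\subset p^k\la Z\ra$. Assume that the least $p$-adic valuation $i$ of the $c_z$ is smaller than $k-e$ and is attained at $z_0$. Multiplying the sum by $p^{k-i}$, we see that the $p$-component of $p^kz_0$ lies in $p^k\la Z\setminus\{z_0\}\ra$. Hence $E\subset p^k\la Z\setminus\{z_0\}\ra$, a contradiction.
\end{proof}

\begin{proposition}\label{scattered}
Let $X$ be admissible and $0<c\le1$. Set $Y_0=\{\overline x\mid x\in X,\ \w(x)\ge c\}$, and let $Y_{i+1}$ be the set of accumulation points of $Y_i$ in $\overline G$. Then $Y_L=\emptyset$ for some $L\in\N$.
\end{proposition}

\begin{proof}
Let $\mathcal Q$ be the finite set of all $1/(kt)$ with positive integers $k,t\le1/c$. Set $L=|\mathcal Q|+1$ and assume to the contrary that $Y_L\ne\emptyset$.

Consider the rooted tree whose leaves have depth $L$ and whose other nodes have countably infinitely many children. Enumerate the nodes by $\N$, parents before children. For each node $s$ of depth $i$ we choose $y_s\in Y_{L-i}$ and a finite set $Z_s\subset X$. Let $d_s$ be the difference between $y_s$ and the element attached to its parent, with $d_s=y_s$ for the root. We can arrange that
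\begin{equation}\label{indep}
d_s\in\la\overline{Z_s}\ra,\qquad d_s\ne0\ \text{ unless $s$ is the root},\qquad\text{and the sum }\sum_s\la\overline{Z_s}\ra\text{ is direct}.
\end{equation}
Indeed, let $E$ be the sum of the groups already chosen and let $p^e$ be its exponent. Take $k$ with $E\cap p^{k-e}\overline G=0$, choose $y_s$ with $0\ne d_s\in p^k\overline G$, and apply Lemma \ref{frame} to $\la d_s\ra\subset p^k\overline G$. For each leaf $s$, fix a letter $x_s$ of weight at least $c$ with $\overline{x_s}=y_s$.

For $K\in\N$, let $X_K$ consist of the letters $x_s$ and the sets $Z_s$ attached to the first $K$ nodes, and set $E_K=\la X_K\ra$. Lemma \ref{frame}, applied with a large $k$, gives a finite set $Z^K$ such that $\la Z^K\ra$ contains the $p$-component of $E_K\cap p^\omega G$ and $\la Z^K\ra\cap E_K\subset p^\omega G$. After duplicating letters, we may suppose that all the sets $\{x_s\}$, $Z_s$, $Z^K$ are disjoint. A \emph{$K$-block} is a zero-sum sequence over $X_K\cup Z^K$. For a $K$-block $W$, let $t(W)$ be the number of leaves $s$ with $p\nmid\vv_{x_s}(W)$. The function $t$ is subadditive. We record two facts.

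\begin{enumerate}
\item[{\bf A1.}] For every leaf $s$ and all large $K$, there is a $K$-block $U$ which is an atom, involves no leaf other than $s$, and satisfies $t(U)=1$.
\item[{\bf A2.}] Let $s$ be a node other than the root. If a $K$-block $W$ involves exactly one leaf descending from $s$ (or equal to $s$), and its multiplicity is prime to $p$, then $W$ contains a letter of $Z_s$.
\end{enumerate}

For {\bf A1}, multiply $x_s$ by letters from the sets $Z_{s'}$ on the path to $s$, so that the sum lies in $p^\omega G$. Cancel the $p$-component of the sum by letters from $Z^K$. A suitable power with exponent prime to $p$ is a $K$-block, and one of its atoms is as required. For {\bf A2}, note that the part of $W$ over $Z^K$ has its sum in $E_K$ and hence in $p^\omega G$. Now consider the component of $\overline{\sigma(W)}=0$ in the summand $\la\overline{Z_s}\ra$ of \eqref{indep}.

Let $\mathcal P$ be a property of tuples of leaves. All tuples below consist of distinct nodes of one depth. A tuple of leaves is \emph{rich} for $\mathcal P$ if it has $\mathcal P$. A tuple $(s_1,\ldots,s_l)$ of smaller depth is \emph{rich} for $\mathcal P$ if there are infinitely many pairwise disjoint rich tuples $(s_1',\ldots,s_l')$ in which each $s_j'$ is a child of $s_j$. Descending induction on the depth gives two rules.
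\begin{enumerate}
\item[(R1)] Suppose that a tuple is rich for $\mathcal P$, and that each tuple of leaves which descends from it and has $\mathcal P$ has one of $\mathcal P_1,\ldots,\mathcal P_n$. Then it is rich for some $\mathcal P_j$.
\item[(R2)] A concatenation of disjoint tuples of the same depth, each rich for $\mathcal P$, is rich for the property of being a corresponding concatenation of tuples with $\mathcal P$.
\end{enumerate}

Fix a free ultrafilter on $\N$, to which ``almost all $K$'' refers. For $q\in\mathcal Q$, a tuple of leaves is \emph{$q$-good} if, for almost all $K$, some $K$-block $U$ is an atom, involves only leaves of the tuple, and satisfies $\w(U)\le q\,t(U)$. By {\bf A1}, a single node of depth $1$ is rich for $1$-goodness.

Suppose that $(s_1,\ldots,s_l)$ has depth $i$, where $1\le i<L$, and is rich for $q$-goodness. By {\bf A2}, each atom witnessing the goodness of a descending tuple of leaves contains a letter of the finite set $Z_{s_1}\cup\ldots\cup Z_{s_l}$. By the ultrafilter property and (R1), we may require that the witnesses contain one fixed letter $z$. Set $D=\ord(z)$ and concatenate $D$ disjoint rich tuples of children.

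By (R2), this tuple of depth $i+1$ is rich for the following property: for almost all $K$, the given leaves support $D$ witnesses which contain $z$ and involve disjoint sets of leaves. Deleting $z^D$ from their product leaves a $K$-block $W$ with $\w(W)<q\,t(W)$. Hence some atom $U$ in a factorization of $W$ satisfies $\w(U)<q\,t(U)$. Since $X$ is admissible and the letters $x_s$ have weight at least $c$, the quotient $\w(U)/t(U)$ lies in $\mathcal Q$. Thus $q$ has a predecessor $q'$ in $\mathcal Q$, and our tuple of depth $i+1$ is rich for $q'$-goodness. In this way we obtain $L$ distinct elements of $\mathcal Q$, a contradiction.
\end{proof}

\begin{proposition}\label{necessity}
If $G$ has an admissible alphabet $X$, then $\overline G$ is $\Sigma$-cyclic.
\end{proposition}

\begin{proof}
We use induction on $|G|$. By Proposition \ref{groups}.1 we may suppose that $G$ is uncountable.

Call a pair $(a,r)\in G\times\Q_{>0}$ \emph{generic} if, for every finite subgroup $F$, there is a sequence over $X$ of sum $a$ and weight $r$ having no nonempty proper subsequence with sum in $F$. We regard $(a,r)$ as a letter of sum $a$ and weight $r$. The alphabet $X^*$ of generic pairs generates $G$, because it contains all pairs $(\sigma(x),\w(x))$.

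We claim that $X^*$ is admissible. Given an atom $(a_1,r_1)\cdot\ldots\cdot(a_l,r_l)$, choose successively sequences $W_i$ for $(a_i,r_i)$ as in the definition, where $F$ is generated by $a_1,\ldots,a_l$ and the letters of $W_1,\ldots,W_{i-1}$. A zero-sum subsequence of $W_1\cdot\ldots\cdot W_l$ contains each $W_i$ entirely or not at all, as one sees by looking at the last exception. So this product is an atom, and the claim follows.

For rational $c\in(0,1]$, let $Y_i(c)$ be the sets of Proposition \ref{scattered} for $X^*$. We call a subgroup $N$ \emph{closed} if the following holds for each $a\in N$.
\begin{enumerate}
\item[(C1)] $a$ is the sum of a sequence over $\{x\in X\mid\sigma(x)\in N\}$.
\item[(C2)] If $a\in p^kG$, then $a\in p^kN$.
\item[(C3)] If $(a,r)$ is not generic, then this is witnessed by a finite subgroup of $N$.
\item[(C4)] If $\overline a+p^k\overline G$ meets $Y_i(c)$ in exactly one point, then this point lies in $\overline N$.
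\end{enumerate}
These are countably many closure conditions. Hence $G$ is the union of a continuous well-ordered chain of closed subgroups $N_\alpha$ with $|N_\alpha|<|G|$ and $N_0$ countable.

Let $N$ be closed and let $W$ be an atom over $X$, viewed as an alphabet over $G/N$. By (C3), the pair $(\sigma(W),\w(W))$ is generic. Its $\ord(\sigma(W))$-th power is an atom over $X^*$, so $1/\w(W)\in\N$. Together with (C1), this shows that every $N_{\alpha+1}/N_\alpha$ has an admissible alphabet. Next we prove that
\begin{equation}\label{nice}
p^\omega(G/N)=(N+p^\omega G)/N .
\end{equation}

Let $a+N\in p^\omega(G/N)$. We may suppose that $a\ne0$ has $p$-power order. Let $T$ be a sequence with sum $a$, let $c$ be the least weight of its letters, and let $p^e$ annihilate the $p$-components of its letters. For $k\ge e$, apply Lemma \ref{frame} to $\la a+N\ra\subset p^k(G/N)$, and choose a sequence $R$ over the resulting set $Z$ with $\sigma(TR)\in N$. Factor $TR$ into atoms $T_jR_j$ over $G/N$, where $T=\prod T_j$ and $R=\prod R_j$. By the lemma, all multiplicities in $R_j$ are divisible by $p^{k-e}$. If $T_j$ is nonempty, it follows that $\overline{\sigma(T_j)}$ is congruent modulo $p^{k-e}\overline G$ to the point $\overline{\sigma(T_jR_j)}\in Y_0(c)\cap\overline N$.

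One partition of $T$ occurs for infinitely many $k$. For each of its parts, $y=\overline{\sigma(T_j)}$ is a limit of points of $Y_0(c)\cap\overline N$. By Proposition \ref{scattered}, $y$ is an isolated point of some $Y_i(c)$, and so $y\in\overline N$ by (C4). Thus $\overline a\in\overline N$, which proves \eqref{nice}.

By \eqref{nice} and (C2), the group $\overline{N_{\alpha+1}}/\overline{N_\alpha}$ is isomorphic to the quotient of $N_{\alpha+1}/N_\alpha$ by $p^\omega(N_{\alpha+1}/N_\alpha)$. It is $\Sigma$-cyclic by the induction hypothesis. Since $\overline{N_\alpha}$ is pure, it is a summand of $\overline{N_{\alpha+1}}$. Finally, $\overline{N_0}$ is $\Sigma$-cyclic by Proposition \ref{groups}.1, and the assertion follows from the continuity of the chain.
\end{proof}

\section{Extensions of half-factorial sets}\label{s4}

We will build a half-factorial set in finite steps. Besides its actual generators, each step carries auxiliary letters which may be used only boundedly often. They mark the elements that will receive roots in the next step.

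A \emph{system} is a finite totally ordered alphabet $S$ over a $p$-group with the following data. The letters of a nonempty initial segment are called \emph{free}, and the others are called \emph{bound}. Each bound letter $s$ has a power $m_s$ of $p$ and a nonempty sequence $P_s$ of smaller letters with $\sigma(P_s)=m_ss$. A sequence $W$ is \emph{normal} if $\vv_s(W)<m_s$ for all bound letters $s$. Letters outside the system are not restricted. In a \emph{weighted system} all weights lie in $\Z[1/p]$, we have $\w(P_s)=m_s\w(s)$, and each free letter $u$ has weight $1/n_u$ for a power $n_u$ of $p$ with $n_uu=0$.

A system is \emph{exact} if the cyclic groups generated by its free letters form a direct sum and each $m_s$ is the order of $s$ modulo the smaller letters. Then each $a\in\la S\ra$ is the sum of a unique normal sequence $[a]=[a]_S$ with $\vv_u([a])<\ord(u)$ for all free $u$. Every normal sequence with sum $a$ is the product of $[a]$ and of sequences $u^{\ord(u)}$.

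We repeatedly use the following construction. Let $s,t_1,\ldots,t_d$ be elements of a group $B$ with $t_1+\ldots+t_d=ms$. Adjoin $\ell_2,\ldots,\ell_d$ subject only to $m\ell_k=t_k$, and set $\ell_1=s-\ell_2-\ldots-\ell_d$. Then $m\ell_1=t_1$, the new group contains $B$ with index $m^{d-1}$, and
\begin{equation}\label{adjoin}
j_1\ell_1+\ldots+j_d\ell_d\in B\quad\text{if and only if}\quad j_1\equiv\ldots\equiv j_d\pmod m .
\end{equation}

\begin{lemma}\label{roots}
Let $S$ be a system and $U=\la S\ra$. There is a finite alphabet $R$ generating a $p$-group $\Gamma$ with $U\subset p\Gamma$ such that every sequence over $R$ with sum in $U$ refines a normal sequence over $S$. If $S$ is weighted, this holds with suitable weights in $\Z[1/p]$ on $R$.
\end{lemma}

\begin{proof}
We start with the free letters and treat the bound letters in increasing order. Suppose that each letter treated so far is refined by a nonempty sequence over $R$, and that each sequence over $R$ with sum in $U$ refines a normal sequence in these letters. Let $s$ be the next letter and $m=m_s$. Choose a sequence $t_1\cdot\ldots\cdot t_d$ over $R$ refining $P_s$, and adjoin letters $\ell_k$ as in \eqref{adjoin} to the group $U+\la R\ra$, with weights $\w(t_k)/m$. Then $\ell_1\cdot\ldots\cdot\ell_d$ refines $s$ and $\ell_k^m$ refines $t_k$. By \eqref{adjoin}, a sequence with sum in $U$ refines $s^jW_0$, where $j<m$ and $W_0$ is a sequence over the old letters with sum in $U$. This completes the step.

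At the end, replace each letter by a freely adjoined $p$-th root, dividing its weight by $p$.
\end{proof}

The next lemma allows us to exceed the bounds $m_s$ by a prescribed factor.

\begin{lemma}\label{tolerance}
Let $S$ be an exact system, $U=\la S\ra$, and $D\in\N$. There is an exact system $T$, with $U$ a direct summand of $\la T\ra$, such that every sequence $W$ over $T$ with $\sigma(W)=a\in U$ and $\vv_t(W)<Dm_t$ for all bound $t$ covers $[a]_S$.
\end{lemma}

\begin{proof}
We use induction on the number of bound letters. If there are none, take $T=S$. Otherwise let $s$ be the largest letter, $m=m_s$, and $U_0=\la S\setminus\{s\}\ra$. The induction hypothesis for $S\setminus\{s\}$ and $2D$ gives a system $T_0$ generating $U_0\oplus C_0$. Let $t_1\cdot\ldots\cdot t_d$ be a nonempty normal sequence over $T_0$ with sum $ms$. Let $\Omega\ge Dm$ be a power of $p$ annihilating $U\oplus C_0$, and set
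\[
B=U\oplus C_0\oplus\la c_1\ra\oplus\ldots\oplus\la c_d\ra,\qquad\ord(c_k)=\Omega .
\]
Put $c=c_1+\ldots+c_d$, $o_1=mc_1+(m-1)(c_2+\ldots+c_d)$, and $o_k=c_k$ for $k\ge2$. Then $\sum o_k=mc$. As in \eqref{adjoin}, adjoin elements $\ell_k$ with
\[
m\ell_k=t_k-o_k\qquad\text{and}\qquad\ell_1+\ldots+\ell_d=s-c .
\]
Let $T$ consist of $T_0$, the free letters $c_k$, and the bound letters $\ell_k$ with $m_{\ell_k}=m$. It generates the new group. The subgroup generated by $T_0$ and the $c_k$ has index $m^d$, so $T$ is exact. The assignments $\ell_k\mapsto0$, $c_k\mapsto t_k$ for $k\ge2$, and $c_1\mapsto s-t_2-\ldots-t_d$ define a retraction onto $U\oplus C_0$. Hence $U$ is a summand.

Let $W$ be as in the statement and let $W_0$ be its part over $T_0$. By \eqref{adjoin}, $\vv_{\ell_k}(W)=j+mi_k$ with $0\le j<m$ and $0\le i_k<D$. Since $\sigma(W)\in U$, the letters $c_k$ in $W$ have sum $jc+\sum i_ko_k$. The coefficients of this expression in $c_1,\ldots,c_d$ lie between $0$ and $Dm-1<\Omega$. Therefore $W$ contains enough letters $c_k$ to complete $j$ copies of $\ell_1\cdot\ldots\cdot\ell_d$ to sum $s$, and $i_k$ copies of $\ell_k^m$ to sum $t_k$ for each $k$. Thus $W$ covers $s^jW_1$, where $W_1=W_0\prod t_k^{i_k}$.

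We have $\sigma(W_1)=a-js\in U\cap(U_0\oplus C_0)=U_0$, and $\vv_t(W_1)<2Dm_t$ for all bound $t\in T_0$. So $W_1$ covers $[a-js]$, and $W$ covers $s^j[a-js]=[a]$.
\end{proof}

The following lemma is the heart of the construction. It produces roots of the elements of $U$ inside a group generated by a system all of whose letters, with one exception, have character values in $\chi(U)$. The exceptional letter is never needed for covering. Later this will keep all bound letters inside the first Ulm subgroup.

\begin{lemma}\label{guard}
Let $S$ be an exact system, $U=\la S\ra$, and $\chi\colon U\to\Q/\Z$ a homomorphism. There are a finite $p$-group $K$ with $U\subset pK$, an extension of $\chi$ to $K$, a system $T$, and a finite alphabet $H$, with $\la T\ra=\la H\ra=K$ and with the following properties, where $\zeta=1/|\chi(K)|+\Z$.
\begin{enumerate}
\item The largest letter $\rho$ of $T$ is bound, $\chi(\rho)=-\zeta$, and $m_\rho\zeta=0$. All other letters of $T$ have character values in $\chi(U)$.
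\item A normal sequence over $T\cup H$ with sum $a\in U$ covers $[a]_S$, even after all its letters $\rho$ have been deleted.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{tolerance} with $D=2$ to $S$, obtaining $S_1$, and then to $S_1$, obtaining $S_2$. Set $U_i=\la S_i\ra$. Lemma \ref{roots} for $S_2$ gives $R=\{r_1,\ldots,r_d\}$ and $\Gamma$. The part over $R$ of the following sequence has its sum in $U_2$, and so the two lemmas imply:
\begin{equation}\label{cover}
\text{a normal sequence over $S_2\cup R$ with sum $b\in U_1$ covers $[b]_{S_1}$.}
\end{equation}
Extend $\chi$ by zero on a complement of $U$ in $U_2$, and then arbitrarily to $\Gamma$. Let $\zeta=1/|\chi(\Gamma)|+\Z$, let $n=\exp(\Gamma)$, and write $\chi(r_k)=\tau_k\zeta$ with $0\le\tau_k<n$. Fix a power $M$ of $p$ with $M>(d+1)n^2$.

Let $\Gamma'$ arise from $\Gamma$ by freely adjoining $g_1,\ldots,g_d$ with $Mg_k=r_k$. Set $K=\Gamma'\oplus\Gamma$ and embed $U_1$ diagonally; then $U\subset pK$. We write $g_k$ for $(g_k,0)$, and put $y_k=(r_k,0)$ and $z_k=(0,r_k)$. The rules $\chi(g_k)=\zeta$ and $\chi(0,\gamma)=\chi(\gamma)$ define a character of $K$ which vanishes on the $y_k$ and extends $\chi$. Let $H=\{g_1,\ldots,g_d,z_1,\ldots,z_d\}$.

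The system $T$ consists of the diagonal copy of $S_1$, the copy of $S_2$ in $0\oplus\Gamma$, and the following further bound letters, in this order:
\begin{itemize}
\item $y_1,\ldots,y_d$, where $m_{y_k}$ is the order of $r_k$ modulo $U_1+\la r_1,\ldots,r_{k-1}\ra$;
\item $f_0=ng_1$ with bound $M/n$, and $f_k=g_{k+1}-g_k$ with bound $M$, for $1\le k<d$;
\item $e_k=z_k-\tau_kg_d$ for $1\le k\le d$, and $\rho=-g_d$, all with bound $n$.
\end{itemize}
The sequences $P_t$ exist, because the two copies together generate $U_1\oplus0$, because $Mg_k=y_k$, and because $ng_d=f_0+n(f_1+\ldots+f_{d-1})$. Clearly $\la T\ra=\la H\ra=K$, and Property 1 holds.

Let $W$ be normal with sum $a\in U$. Let $W_1$ be its part over the copy of $S_1$, and put $b=a-\sigma(W_1)\in U_1$. Set
\[
F_0=n\vv_{f_0}(W),\qquad F_k=\vv_{f_k}(W)\ \ (1\le k<d),\qquad F_d=\vv_\rho(W)+\sum_k\tau_k\vv_{e_k}(W).
\]
All these numbers are smaller than $M$. The integers $\beta_k=\vv_{g_k}(W)+F_{k-1}-F_k$, for $1\le k\le d$, are the total coefficients of the $g_k$ in $\sigma(W)$. They are multiples of $M$ and exceed $-M$, so they are nonnegative. Comparing first components gives
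\begin{equation}\label{first}
\sum_k\big(\vv_{y_k}(W)+\beta_k/M\big)r_k=b .
\end{equation}

\smallskip\noindent
CASE 1: all $\beta_k$ vanish.

Since $b\in U_1$ and $W$ is normal, \eqref{first} and the choice of the $m_{y_k}$ show that no $y_k$ occurs in $W$. Hence $b=0$, and $W_1$ covers $[a]_S$.

\smallskip\noindent
CASE 2: some $\beta_k$ is positive.

We go through $k=1,\ldots,d$. At stage $k$ we hold disjoint subsequences of $W$ of two kinds: \emph{small} ones, of sum $g_k$ and size $1$, and \emph{large} ones, of sum $ng_k$ and size $n$. They are the letters $g_k$ of $W$, which are small, and the subsequences received from the preceding stage, of total size $F_{k-1}$. At stage $1$ we receive the letters $f_0$, which are large.

We retain subsequences of total size $\beta_k$ and pass on the rest, of total size $F_k$. For $k<d$ this is done by multiplying each small one by $f_k$ and each large one by $f_k^n$. If $\beta_k>0$, then $\beta_k\ge M>F_{k-1}$, so we can and do retain all large subsequences. Since $n$ divides $M$, the retained subsequences can be grouped into $\beta_k/M$ sequences of sum $y_k$.

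As some $\beta_k$ is positive, the last stage passes on only small subsequences, and there are $F_d$ of them. Multiplying each letter $e_k$ by $\tau_k$ of them yields a sequence of sum $z_k$. No letter $\rho$ has been used. Thus $W$, without its letters $\rho$, covers $W_1W'W''$, where $W'$ is a sequence over the $y_k$ with sum $(b,0)$, and $W''$ is a normal sequence over the $z_k$ and the copy of $S_2$ with sum $(0,b)$.

By \eqref{cover}, each of $W'$ and $W''$ covers $[b]_{S_1}$ in its own component. So $W'W''$ covers the diagonal copy of $[b]_{S_1}$. Finally, $W_1[b]_{S_1}$ is a product of two normal sequences over $S_1$ with sum $a$, and hence it covers $[a]_S$.
\end{proof}

We now transport these finite configurations into a given group and provide them with weights. A \emph{type} of a $p$-group $A$ is a tuple
\[
\tau=\big(Q;(n_1,b_1+QA),\ldots,(n_r,b_r+QA)\big),
\]
where $r\ge0$, the numbers $Q,n_1,\ldots,n_r>1$ are powers of $p$, and $b_i\in A$ satisfies $n_ib_i=0$. For the rest of this section, let $G$ be a $p$-group, $A$ a subgroup, and $\lambda$ an uncountable cardinal. Suppose that for each type $\tau$ of $A$ we have a finite subgroup $F_\tau\subset G$ and an element $e_\tau\in A$, such that the following conditions hold.
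\begin{enumerate}
\item[(H1)] For each $i$ there is $x_{\tau,i}\in F_\tau$ with $Qx_{\tau,i}\in b_i+QA$ and $n_iQx_{\tau,i}=0$.
\item[(H2)] $\ord(e_\tau)=Q|F_\tau|$, and the sum $N=\bigoplus_\tau(F_\tau\oplus\la e_\tau\ra)$ is direct.
\item[(H3)] $A$ has a subgroup $B=\bigoplus_{\beta<\lambda}B_\beta$ with $B\cap N=0$, where each $B_\beta$ contains a copy of every finite $p$-group.
\end{enumerate}
Set $\delta_\tau=Qe_\tau$. Let $V$ be the alphabet consisting of a letter $0$ of weight $1$, the letters $e_\tau$ of weight $1/(Q|F_\tau|)$, and the letters $\delta_\tau+f$, for $f\in F_\tau$, of weight $1/|F_\tau|$.

\begin{lemma}\label{base}
Every zero-sum sequence over $V$ is a product of zero-sum sequences of weight $1$.
\end{lemma}

\begin{proof}
By (H2) it suffices to consider one type. The multiplicity of $e_\tau$ is a multiple of $Q$, so the sequence refines a sequence over $\delta_\tau+F_\tau$ whose length is a multiple of $|F_\tau|$. By the Erd\H os--Ginzburg--Ziv theorem, any $2|F_\tau|-1$ elements of $F_\tau$ contain $|F_\tau|$ elements with sum zero. Hence the latter sequence splits into zero-sum sequences of length $|F_\tau|$.
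\end{proof}

\begin{proposition}\label{step}
Let $N\subset G'\subset G$ be a subgroup with $|G'/N|<\lambda$, and let $S$ be a weighted system over $A\cap G'$. There are a weighted system $S^+$ over $A$ and a finite weighted alphabet $X^+$ over $G$, whose common letters are the free letters of $S^+$, such that{\rm\,:}
\begin{enumerate}
\item $\la S\ra\subset p\la X^+\ra+N$ and $\la X^+\ra\subset\la S^+\ra+N$.
\item Every normal sequence over $S^+\cup X^+$ with sum in $G'$ refines a normal sequence over $S\cup V$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a finite model.}
Let $U$ be the group with generators $S$ and relations $n_uu=0$ and $m_ss=\sigma(P_s)$. Over $U$ the system $S$ is exact, and $\ord(u)=n_u$. The original sums and weights induce homomorphisms $\varphi\colon U\to A$ and $\psi\colon U\to\Q/\Z$. Write $U=\bigoplus_{i=1}^r\la\gamma_i\ra$ with $\ord(\gamma_i)=n_i>1$. Let $\chi_i$ be the character that maps $\gamma_i$ to $1/n_i+\Z$ and the other $\gamma_j$ to $0$.

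Lemma \ref{guard} for $\chi_i$ gives $K_i,T_i,H_i,\rho_i$, and $\zeta_i=1/(q_in_i)+\Z$. Lemma \ref{roots} gives a weighted alphabet $R$ generating a group $K_0$. Embed $U$ diagonally in $K=K_0\oplus\ldots\oplus K_r$, and let $\Omega>1$ be a power of $p$ annihilating $K$. The letters of $R$ are called \emph{heavy}, and those of the $T_i\cup H_i$ are called \emph{light}. A letter is \emph{plain} if it is not a bound letter of some $T_i$. A normal sequence is \emph{short} if each plain letter occurs fewer than $\Omega$ times.

\smallskip
\emph{Step 2: weights.}
Define an additive function $c$ on sequences of light letters by $c(t)=1$ for plain $t$ and $c(t)=c(P_t)$ for bound $t\ne\rho_i$. Let $C$ bound $c$ on the short light sequences containing no $\rho_i$. Choose a power $E$ of $p$ such that $E\w(x)$ is an integer greater than $C$ for all $x\in R\cup S$; in particular, $E>C$. Set $L=\Omega\sum_{x\in R}\w(x)$ and $c(\rho_i)=c(P_{\rho_i})+EL$. Choose a power $Q_0$ of $p$ which exceeds $E$, $EL$, and the values of $c$ on all short light sequences. Now put
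\[
Q=Q_0\Omega,\qquad\tau=\big(Q;(n_i,\varphi(\gamma_i)+QA)_{i\le r}\big),\qquad\eta_1=\frac1{|F_\tau|},\qquad\eta=\frac{\eta_1}{Q_0},\qquad\varepsilon=\frac\eta\Omega .
\]
Give a light letter $t$ the new weight $\w'(t)=c(t)\eta$, and a heavy letter $x$ the new weight $\w'(x)=(1-E\eta)\w(x)$. All these weights lie in $\eta\N$.

We split each plain letter $x$ into $\w'(x)/\varepsilon$ letters $x^{(1)},x^{(2)},\ldots$ of weight $\varepsilon$, as follows. Let $K'$ be the free $\Z/\Omega\Z$-module whose basis consists of all $x^{(k)}$ with $k\ge2$. In $K^*=K\oplus K'$ set $x^{(1)}=x-\sum_{k\ge2}x^{(k)}$. From now on $x$ stands for the product of the $x^{(k)}$, and $\kappa(W)\in K^*$ denotes the sum of a sequence in this model.

A sequence $(x^{(k)})^\Omega$ is called a \emph{filler}. It has $\kappa=0$ and weight $\eta$. For each bound letter $t$, we multiply $P_t$ by fillers with $k=2$ until its weight is $m_t\w'(t)$. Let $X^+$ be the set of all $x^{(k)}$. Let $S^+$ consist of the bound letters of the $T_i$ and, as free letters, of all $x^{(k)}$ except the $x^{(1)}$ with $x\in H_1\cup\ldots\cup H_r$.

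\smallskip
\emph{Step 3: sums in $G$.}
Since $q_i$ divides $Q$, condition (H1) gives $f_i\in F_\tau$ with $q_in_if_i=0$ and $\xi_i\in f_i+A$ with $q_i\xi_i=\varphi(\gamma_i)$. Define $\theta\colon K^*\to G$ to be zero on $K_0$ and on $K'$, and by $\theta(k)=j\xi_i$ for $k\in K_i$ with $\chi_i(k)=j\zeta_i$. Then $\theta$ extends $\varphi$. Extend $\psi$ to a homomorphism $K^*\to\Omega^{-1}\Z/\Z$.

The group $B\cap(G'+\theta(K^*))$ has fewer than $\lambda$ elements, so some $B_\beta$ meets $G'+\theta(K^*)$ trivially. Choose a homomorphism $\iota\colon K^*\to B_\beta$ with kernel $U$, and an element $e'\in B_\beta$ of order $Q$ with $\la e'\ra\cap\iota(K^*)=0$. As $\ord(e_\tau)=1/\varepsilon$, there is a homomorphism $h\colon\varepsilon\Z/\Z\to A$ with $h(\varepsilon)=e_\tau+e'$. It satisfies $h(\eta_1)=\delta_\tau$. We define sums in $G$ by the additive formula
\begin{equation}\label{value}
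\sigma(W)=\theta(\kappa(W))+\iota(\kappa(W))+h\big(\w'(W)-\psi(\kappa(W))\big)+\sum_i\vv_{\rho_i}(W)f_i .
\end{equation}

By Lemma \ref{guard}.1, all letters of $S^+$ have their sums in $A$; for $\rho_i$ this is because $f_i-\xi_i\in A$. Moreover $m_{\rho_i}f_i=0$, so $\sigma(P_t)=m_t\sigma(t)$ for all bound $t$. The free letters are annihilated by $1/\varepsilon$. Thus $S^+$ is a weighted system over $A$.

A filler has sum $h(\eta)$, so $h(\eta)$ lies in $\la S^+\ra\cap\la X^+\ra$. For $a\in U$ there is a product $W$ of plain letters with $p\kappa(W)=a$. Then $p\sigma(W)-\varphi(a)=h(p\w'(W)-\psi(a))$ lies in $\la h(p\eta)\ra$, because $\psi(a)\in E^{-1}\Z/\Z$ and $pE$ divides $1/\eta$. This gives the first inclusion of Statement 1. Each $x\in H_i$ has the same value under $\kappa$ as some sequence over $T_i$. Their sums in $G$ differ by an element of $\la h(\eta)\ra+N$, and the second inclusion follows.

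\smallskip
\emph{Step 4: proof of Statement 2.}
Let $W$ be normal with $\sigma(W)\in G'$. By \eqref{value} and the choice of $B_\beta$,
\begin{equation}\label{congr}
a:=\kappa(W)\in U\qquad\text{and}\qquad\w'(W)\equiv\psi(a)\pmod{\eta_1\Z}.
\end{equation}
In particular, for each plain $x$ the multiplicities of the $x^{(k)}$ are congruent modulo $\Omega$. So $W$ is a product of fillers and of short sequences $W_0$ over $R$ and $W_i$ over $T_i\cup H_i$, each having sum $a$ in its component. Put $\Lambda=\w(W_0)$; then $\Lambda<L$.

By Lemma \ref{roots}, $W_0$ is a product of $l\ge0$ parts. There is one part of sum $s$ and $\w$-weight $\w(s)$ for each term $s$ of $[a]$, and the other parts have sum $0$ and $\w$-weight $1$. Let $w_1,\ldots,w_l$ be these weights. Then $\sum w_j=\Lambda\equiv\psi(a)\pmod\Z$. By Lemma \ref{guard}.2, each $W_i$ with $i\ge1$ covers $[a]$ without using $\rho_i$. Multiplying the parts that belong to the same term of $[a]$, we obtain
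\[
W_0W_1\cdot\ldots\cdot W_r=Z_0Z_1\cdot\ldots\cdot Z_l .
\]
Here $Z_1,\ldots,Z_l$ extend the parts of $W_0$ and contain no $\rho_i$, and each $\kappa(Z_j)$ is the corresponding term of $[a]$ or is $0$. The remainder $Z_0$ is light and $\kappa(Z_0)=0$. Since $Ew_j>C$, we have
\[
\w'(Z_j)\le(1-E\eta)w_j+C\eta\le w_j\qquad(1\le j\le l).
\]
The same bound holds for $Z_0Z_j$ if no $\rho_i$ occurs in $W$. Furthermore, $\w'(Z_0)<Q_0\eta=\eta_1$.

By \eqref{congr}, the excess $\Delta=\w'(W)-\Lambda$ lies in $\eta_1\Z$, and
\[
\Delta\ \ge\ \w'(Z_0)-E\eta\Lambda\ >\ \w'(Z_0)-EL\eta\ >\ -\eta_1 .
\]
Hence $\Delta\ge0$, and $\Delta>0$ if some $\rho_i$ occurs. If $\Delta=0$, then either $W$ is empty, or $l\ge1$ and we merge $Z_0$ into $Z_1$. All the weights involved are multiples of $\eta$. So we can distribute the fillers in such a way that each $Z_j$ with $j\ge1$ is completed to weight $w_j$ and, if $\Delta>0$, that $Z_0$ is completed to weight $\eta_1$. The remaining fillers can then be grouped into sequences of weight $\eta_1$.

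By \eqref{value}, each completed $Z_j$ with $j\ge1$ has the sum and the weight of its term of $[a]$, or of the letter $0\in V$. All other groups have weight $\eta_1$ and their sums lie in $\delta_\tau+F_\tau$. Thus $W$ refines the product of $[a]$ and a sequence over $V$.
\end{proof}

\section{Proofs of the main results}\label{s5}

We use one more construction. For a $p$-group $A$, elements $a_j\in A$, and integers $k_j\ge1$, where $j\in J$, adjoin elements $x_j$ to $A$ subject only to $p^{k_j}x_j=a_j$. The resulting group $G^*$ satisfies $G^*/A\cong\bigoplus_jC_{p^{k_j}}$. Moreover,
\begin{equation}\label{model}
p^\omega G^*=A\quad\text{if, for every $k$, the $a_j$ with $k_j\ge k$ generate $A$ modulo $p^kA$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Statements (a), (b), and (c) are equivalent by Lemma \ref{classical}.1. Lemma \ref{classical}.2 and Proposition \ref{necessity}, applied for every prime, show that (c) implies (d).

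Suppose that (d) holds. By Lemma \ref{classical}.3, Proposition \ref{groups}.2, and Theorem A.1, we may assume that $G$ is a reduced $p$-group. By Proposition \ref{groups}.3 we can write $p^\omega G=A_0\oplus A$, where $A_0$ is bounded and all $p^kA$ have the same rank. If $A$ is countable, then $G$ is simply presented and we are done. So let $\lambda=|A|$ be uncountable. Then every $p^kA$ has rank $\lambda$.

\smallskip
\emph{Step 1: a convenient model of $G$.}
Let $(g_j)_{j\in J}$ represent a basis of $G/p^\omega G$, with orders $p^{k_j}$ in the quotient. Let $\mu$ be the least of the cardinals $|\{j\mid k_j\ge k\}|$, for $k\in\N$. Writing an element of $p^\omega G$ as a $p^k$-th multiple, we see that the nonzero group $p^\omega G/p^{\omega+1}G$ is generated by the images of the $p^{k_j}g_j$ with $k_j\ge k$. Hence $\mu$ is infinite, $A_0$ has rank at most $\mu$, and $A$ has at most $\min\{\mu,\lambda\}$ types. We can therefore choose pairwise distinct indices as follows:
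\begin{itemize}
\item for each type $\tau$ of $A$ and each $i\le r$, an index $j=j(\tau,i)$ with $p^{k_j}\ge Q$;
\item for each element $b$ of a basis of $A_0$ and each $k$, an index $j$ with $k_j\ge k$, for which we set $a_j=b$.
\end{itemize}
For all indices not chosen we set $a_j=0$.

If $A'\subset A$ is a subgroup with $|A'|<\lambda$, then every $QA$ contains elements of any prescribed $p$-power order which generate a subgroup meeting $A'$ trivially. So, by a recursion of length $\lambda$, we can choose independent elements of $A$ as follows:
\begin{itemize}
\item for $j=j(\tau,i)$, an element $a_j\in b_i+QA$ of order $n_i$ (add to $b_i$ an element of $QA$ of order $n_i$ which is independent of $b_i$ and of all earlier choices);
\item for each $\tau$, an element $e_\tau$ of order $Q\prod_in_ip^{k_{j(\tau,i)}}$;
\item $\lambda$ further elements of each order $p^k$, which generate a group $B$ as in (H3).
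\end{itemize}
Let $G_1$ arise from $A$ by adjoining the $x_j$ with $j=j(\tau,i)$, and let $G_0$ arise from $A_0$ by adjoining all other $x_j$. By \eqref{model} and Proposition \ref{groups}.4, we have $G\cong G_0\oplus G_1$. The group $G_0$ is simply presented, so we may suppose that $G=G_1$.

Let $F_\tau$ be generated by the $x_{j(\tau,i)}$. Then (H1), (H2), and (H3) hold, with $x_{\tau,i}=(p^{k_j}/Q)x_j$ for $j=j(\tau,i)$. Moreover, $G=N+A$. The group $N\cap A$ is generated by the $e_\tau$ and the $a_j$, and hence by those letters of $V$ which lie in $A$.

\smallskip
\emph{Step 2: the generating set.}
Enumerate the socle of $G/N$ by the ordinals $\alpha<\lambda$, allowing repetitions. We construct a continuous increasing chain of weighted alphabets $X_\alpha$, for $\alpha\le\lambda$, with $X_0=V$ and $X_{\alpha+1}\setminus X_\alpha$ countable. Writing $N_\alpha=\la X_\alpha\ra$, we require that
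\begin{enumerate}
\item[(i)] $N_\alpha/N$ is divisible and contains the socle elements with index less than $\alpha$;
\item[(ii)] every sequence over $X_\alpha$ with sum in $N$ refines a sequence over $V$.
\end{enumerate}
Limit steps are clear. Let $X_\alpha$ be given, and let $a+N$ be the socle element with index $\alpha$, where $a\in A$. If $a\in N_\alpha$, set $X_{\alpha+1}=X_\alpha$.

Otherwise, choose a nonempty sequence $P$ with sum $pa$ over the letters of $V$ lying in $A$. Let $S_0$ be the weighted system whose free letters are the letters of $P$ and whose only bound letter is $a$, with $m_a=p$, $P_a=P$, and $\w(a)=\w(P)/p$. For $i\ge0$, apply Proposition \ref{step} to $S_i$ and to
\[
G'_i=N_\alpha+\la S_0,\ldots,S_i,X^{(1)},\ldots,X^{(i)}\ra ,
\]
and call the results $S_{i+1}$ and $X^{(i+1)}$. Set $X_{\alpha+1}=X_\alpha\cup\bigcup_{i\ge1}X^{(i)}$. Statement 1 of the proposition gives $a\in N_{\alpha+1}$ and $\la X^{(i)}\ra\subset p\la X^{(i+1)}\ra+N$. This proves (i).

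Consider a normal sequence over $S_i\cup X^{(1)}\cup\ldots\cup X^{(i)}\cup V$ with sum in $N_\alpha$, where $i\ge1$. Its part over $S_i\cup X^{(i)}$ has its sum in $G'_{i-1}$. By Statement 2 of the proposition, the whole sequence refines one of the same kind with $i-1$ in place of $i$. Descending to $i=0$, we reach a normal sequence over $S_0\cup V$ with sum in $N_\alpha$. Since $a+N_\alpha$ has order $p$, the letter $a$ does not occur in it. Hence every sequence over $\bigcup_iX^{(i)}$ with sum in $N_\alpha$ refines a sequence over $V$, and (ii) carries over to $X_{\alpha+1}$.

The divisible subgroup $N_\lambda/N$ contains the socle of $G/N$, so $N_\lambda=G$. By (ii) and Lemma \ref{base}, every zero-sum sequence over $X_\lambda$ is a product of zero-sum sequences of weight $1$. Thus all atoms have weight $1$, and $\sigma(X_\lambda)$ is a half-factorial generating set of $G$.
\end{proof}

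\begin{proof}[Proof of Corollary \ref{cor}]
Statement 1 is a special case of Theorem \ref{main}. Statement 2 follows because the formation of $G/G^1$ commutes with direct sums and subgroups of $\Sigma$-cyclic groups are $\Sigma$-cyclic.

For Statement 3, choose representatives of a basis of $A/pA$. They generate $A$ modulo $p^kA$ for every $k$. Adjoin to $A$ a $p^k$-th root of each of them, for every $k\in\N$. By \eqref{model}, the resulting group $G$ satisfies $G^1=A$. The quotient $G/A$ is $\Sigma$-cyclic and has the required size, so $G$ is realizable.

Finally, let $A$ be the torsion subgroup of $\prod_{j\in\N}C_{p^j}$. Then $A$ is reduced and $A/pA$ is countable, so $G$ is reduced and $G/G^1$ is countable. By Theorem A.2, $A$ is not realizable. If $G$ were simply presented, then so would be $A=p^\omega G$ (see \cite{Fu}), contradicting Theorem A.1.
\end{proof}

\end{document}
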